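\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem*{theo*}{Theorem}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}[defi]{Remark}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{pro}[defi]{Proposition}
\newtheorem{exa}[defi]{Example}
\newtheorem{conj}[defi]{Conjecture}

\newcommand{\A}{\mathscr A}
\newcommand{\R}{\mathscr R}
\newcommand{\T}{\mathscr T}
\newcommand{\Ci}{\mathscr C^{\infty}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pb}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\cont}{cont}

\begin{document}

\title{Variable Length Memory Chains:\\ an exactly solvable phase transition}
\author{Claude}
\date{Autonomous unpublished manuscript}
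\maketitle

\begin{abstract}
A non-null chain with unbounded memory may have several stationary probability measures. The classical examples are built from an infinite sequence of widely separated scales, and do not come with an exact critical point. We exhibit a Variable Length Memory Chain (VLMC) with two letters, one parameter and five transition laws whose phase diagram can be computed completely. It is the sequence of turns of a persistent walk on $\Z^2$ that imitates its latest turns at the four neighbouring sites. Among measures with almost surely finite contexts, there is one stationary measure up to Onsager's critical point, and there are exactly two ergodic ones beyond it.

This is a particular case of a general correspondence. Every finite range interaction on $\Z^2$ invariant under translations and quarter turns defines a VLMC whose stationary measures are in affine bijection with the Gibbs measures invariant under an explicit group of motions. The proof includes the recurrence of the underlying self-interacting walk at all temperatures.

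In the opposite direction, for a uniformly non-null VLMC with countably many infinite contexts, a reversible stationary measure is always the only stationary measure, however long the finite contexts are.
\end{abstract}

\tableofcontents

\section{Introduction}

A Variable Length Memory Chain (VLMC) produces a random sequence of letters. To draw the next one, it reads its past, starting from the most recent letter, until the word it has read belongs to a prescribed set of \emph{contexts}. It then uses a probability distribution attached to that context. The chain is \emph{non-null} when none of these distributions vanishes.

\citet{CCNPP} identify the stationary measures of a non-null VLMC with the normalised non-negative left-fixed vectors of a countable matrix. For stable context trees this matrix is stochastic, the chain has a renewal structure, and there is at most one stationary measure. Without renewal, it is hard to tell how many stationary measures there are, even for a chain given by a simple rule. In this paper we answer that question for a large family of VLMC, some of which undergo a phase transition.

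Here is the basic example; precise definitions are in Section~\ref{sec:def}. A walker moves along the edges of $\Z^2$. At each site it turns left (letter $+1$) or right (letter $-1$), then takes one step. Let $s$ be the sum of the turns it made on its latest visits to the four sites adjacent to its current position. Given a real parameter $\beta$, it chooses the turn $\alpha$ with probability
\begin{equation}\label{eq:rule}
\frac{e^{\beta\alpha s}}{2\cosh(\beta s)} .
\end{equation}
The past turns determine the past trajectory up to a rigid motion, so the turns form a VLMC on two letters. Its context is the shortest part of the past during which all four neighbours were visited. We call a stationary measure \emph{proper} when this context is almost surely finite, that is, when rule~\eqref{eq:rule} almost surely makes sense.

\begin{theo*}
Let $\beta_c=\frac12\log(1+\sqrt2)$, and consider the VLMC defined by~\eqref{eq:rule}.
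\begin{itemize}
\item[(i)] If $|\beta|\le\beta_c$, it has exactly one proper stationary measure, which is mixing.
\item[(ii)] If $\beta>\beta_c$, its proper stationary measures are the convex combinations of two mixing measures $\pi^+$ and $\pi^-$. The mean value of a letter under $\pi^\pm$ is
\[
\pm\left(1-\sinh(2\beta)^{-4}\right)^{1/8}.
\]
\item[(iii)] If $\beta<-\beta_c$, it has exactly one proper stationary measure, which is not mixing.
\end{itemize}
\end{theo*}

These are the critical point and the spontaneous magnetisation of the planar Ising model. Our main result, Theorem~\ref{th:main}, accounts for this. Take any finite alphabet and any finite range interaction on $\Z^2$ that is invariant under the motions of the walker. Associate with a past the picture formed by the latest letter produced at each site. This map induces an affine bijection from the proper stationary measures of the chain onto the invariant Gibbs measures. Thus, already for VLMC with finitely many transition laws, the uniqueness problem contains that of planar statistical mechanics. The Potts models give any finite number of phases, and transitions of first order.

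The walker is steered by the letters that it rewrites, and its motion is not reversible. This creates two difficulties. To build a VLMC from a Gibbs measure, one has to prove that the walk is recurrent. To show that there is no other stationary measure, one has to exclude non-equilibrium states of the picture seen from the walker. We treat the first point by a capacity estimate and the second by an entropy balance. Both use one manoeuvre around a unit square (Lemma~\ref{lem:square}).

Section~\ref{sec:rev} contains a complementary uniqueness result. Suppose that the tree has countably many infinite branches and that the transition probabilities are bounded below. If the time reversal of a stationary measure is again a VLMC with countably many infinite contexts, there is no other stationary measure (Theorem~\ref{th:rev}). No stability, continuity or moment assumption is made.

The scope of Theorem~\ref{th:main} should be kept in mind. Its trees have uncountably many infinite branches. Such trees are allowed by \citet{GL} and \citet{FGP}, but not by \citet{CCNPP}, and this is why properness has to be mentioned. Remarks~\ref{rem:infinite} and~\ref{rem:four} give two settings in which it is automatic. Moreover, the transition kernel is continuous almost everywhere, but not everywhere.

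\medskip
Let us place these results among earlier ones. For positive continuous kernels, uniqueness holds when the variations decay fast enough; see \citet{JO} and \citet{BCJO}. \citet{BK} gave the first example of non-uniqueness, and further ones are due to \citet{Hulse}, \citet{BHS} and \citet{DF}. These constructions use lacunary sequences of scales. \citet{GGT} give explicit sufficient conditions for non-uniqueness in the Bramson--Kalikow model. \citet{FM} obtain phase transitions from long range Ising models, for chains on a half-line that are not time-homogeneous. To our knowledge, no time-homogeneous non-null chain with finite contexts was previously known to have a phase transition for which the critical point, the phases and the order parameter are all determined. Analogies between chains and random fields are surveyed by \citet{vELP}.

Several ingredients have a history. Walks deflected by left and right rotators go back to \citet{GO} and \citet{Langton}, and recording a scenery along a walk is the idea of the $T,T^{-1}$ process \citep{Kalikow}. Ising spins updated by walkers were studied numerically, with another rule, by \citet{BBCV}. \citet{ETW} found Gibbs measures that are stationary for some self-interacting walks on $\Z$. Our entropy argument is in the spirit of the free energy method of \citet{Holley}. Our recurrence proof uses capacities of non-reversible chains and a sector inequality, as in \citet{GaLa}. Reversible VLMC of finite order appear in \citet{Bacallado}, and time reversal of $g$-measures is studied by \citet{BFV}.

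Section~\ref{sec:def} defines the chains and states the correspondence and its consequences. Section~\ref{sec:rev} deals with reversible chains. The proofs are gathered in Section~\ref{sec:proofs}, and Section~\ref{sec:open} lists some questions that remain open.

\section{Definitions, notations and main results}\label{sec:def}

\subsection{Context trees and proper stationary measures}

Let $\A$ be a finite alphabet with at least two letters, and let $\R$ be the set of right-infinite words $u=u_1u_2\cdots$ on $\A$. Such a word represents a past, $u_1$ being the most recent letter. The shift is $\sigma u=u_2u_3\cdots$. For a finite word $w$ and a measure $\pi$ on $\R$, we write $w\R$ for the set of words that begin with $w$, and $\pi[w]=\pi(w\R)$.

A \emph{context tree} $\T$ is given by a non-empty set of finite words, called \emph{internal}, which is closed under taking prefixes. A \emph{finite context} is a non-internal finite word whose strict prefixes are all internal. An \emph{infinite context}, or infinite branch, is an element of $\R$ whose finite prefixes are all internal. The set of infinite contexts is denoted by $\Ci$. Every $u\in\R$ has exactly one context as a prefix, denoted by $\cont(u)$. The same notation is used for non-internal finite words.

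Attach to each context $c$, in a measurable way, a probability distribution $q_c$ on $\A$. The VLMC defined by $(\T,q)$ is the Markov chain $(U_n)$ on $\R$ such that
\[
\Pb(U_{n+1}=\alpha U_n\mid U_n)=q_{\cont(U_n)}(\alpha).
\]
It is \emph{uniformly non-null} if $\inf_{c,\alpha}q_c(\alpha)>0$. A \emph{stationary measure} is an invariant probability measure $\pi$ of this chain. It is shift-invariant, and it satisfies
\begin{equation}\label{eq:cascade}
\pi[\alpha w]=q_{\cont(w)}(\alpha)\,\pi[w]\qquad\text{for every non-internal word }w .
\end{equation}

\begin{defi}[proper measure]
A stationary measure $\pi$ is \emph{proper} if $\pi(\Ci)=0$.
\end{defi}

The set of proper stationary measures depends only on the $q_c$ attached to finite contexts. For a non-null chain with $\Ci$ countable, every stationary measure is proper \citep{CCNPP}.

\begin{rem}\label{rem:infinite}
The $q_c$, $c\in\Ci$, can always be chosen uniformly non-null and such that all stationary measures are proper. The device comes from a non-existence example of N.~Berger, reported by \citet{FGP}. Fix a letter $b$ and set
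\[
k(u)=\one_{\Ci}(\sigma u)\,(2\cdot\one_{\{u_1=b\}}-1),\qquad \bar k=\limsup_n\frac1n\sum_{j<n}k\circ\sigma^j .
\]
For $c\in\Ci$, take $q_c(b)=1/3$ if $\bar k(c)\ge0$ and $q_c(b)=2/3$ otherwise, the other letters being equally likely. Let $e=1$ where $\bar k\ge0$ and $e=-1$ elsewhere. This function is shift-invariant. For stationary $\pi$, the ergodic theorem gives $\int|\bar k|\,d\pi=\int ek\,d\pi=-\frac13\pi(\Ci)$. Hence $\pi(\Ci)=0$.
\end{rem}

\subsection{The walk drawn by a word}

Identify $\Z^2$ with $\Z+i\Z$. Fix a map $\epsilon$ from $\A$ \emph{onto} $\{+1,-1\}$, which tells whether a letter means a left or a right turn. When $\A=\{+1,-1\}$, we take the identity. Define
\[
r_{\pm1}(z)=\pm i(z+1),\qquad \rho_\alpha=r_{\epsilon(\alpha)} .
\]
Suppose that the walker is at $0$, coming from $-1$. After the letter $\alpha$ it is at $\rho_\alpha(0)$, coming from $\rho_\alpha(-1)=0$.

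Let $G$ be the group generated by $r_1$ and $r_{-1}$. Both are quarter turns about the centre of a unit square, so they also generate $G$ as a semigroup. The products $r_1r_{-1}$ and $r_{-1}r_1$ are the translations by $1+i$ and $1-i$, and $r_1(0)=i$. Therefore $G$ acts transitively on $\Z^2$, and its translations form a subgroup of finite index.

For $u\in\R$, put $z_0(u)=0$ and
\[
z_k(u)=\rho_{u_1}^{-1}\cdots\rho_{u_k}^{-1}(0),\qquad k\ge1 .
\]
This is the site at which the letter $u_k$ was produced, in the present frame of the walker. We have $z_1(u)=-1$, and $z_k(u)$ depends only on $u_1,\dots,u_{k-1}$.

\begin{defi}[trace]
If $z=z_k(u)$ for some $k\ge1$, set $\tau(u)(z)=u_k$ for the least such $k$. The partial map $\tau(u)$ from $\Z^2$ to $\A$ is the \emph{trace} of $u$. The word $u$ is \emph{covering} if its trace is defined on all of $\Z^2$. The trace of a finite word $w$ is defined in the same way, with $k\le|w|$.
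\end{defi}

\subsection{The VLMC of an interaction}

Let $\Omega=\A^{\Z^2}$. An \emph{interaction} is a family $\Phi=(\Phi_\Lambda)$ of real functions on $\Omega$, indexed by the finite sets $\Lambda\subset\Z^2$, where $\Phi_\Lambda$ depends only on the letters in $\Lambda$. We always assume that $\Phi$ has finite range and is $G$-invariant. This means that $\Phi_\Lambda=0$ when the diameter of $\Lambda$ is large enough, and that $\Phi_\Lambda(\omega\circ g)=\Phi_{g\Lambda}(\omega)$ for all $g\in G$.

For configurations that differ at finitely many sites, the energy difference is
\[
\Delta(\omega,\omega')=\sum_\Lambda\big(\Phi_\Lambda(\omega')-\Phi_\Lambda(\omega)\big).
\]
Write $\xi^\alpha$ for the configuration $\xi$ with its letter at $0$ replaced by $\alpha$, and set
\[
\gamma(\alpha\mid\xi)=\frac{e^{-\Delta(\xi,\xi^\alpha)}}{\sum_{b\in\A}e^{-\Delta(\xi,\xi^b)}} .
\]
Fix a finite set $N\subset\Z^2\setminus\{0\}$, containing the four neighbours of $0$, such that $\gamma(\cdot\mid\xi)$ depends only on the letters of $\xi$ in $N$. The function $\gamma$ is bounded below by some $\eta>0$.

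Let $\mathscr G(\Phi)$ be the set of $G$-invariant Gibbs measures of $\Phi$. Single-site conditional laws determine a positive specification \citep[Theorem~1.33]{Georgii}. So $\mathscr G(\Phi)$ is the set of $G$-invariant probability measures on $\Omega$ under which the law of $\xi(0)$, given the other letters, is $\gamma(\cdot\mid\xi)$. It is non-empty, by the usual averaging argument.

\begin{defi}[VLMC of an interaction]
A finite word $w$ is internal in $\T_\Phi$ when $N\not\subset\{z_1(w),\dots,z_{|w|}(w)\}$. For a finite context $c$ of $\T_\Phi$, set
\[
q_c(\alpha)=\gamma\big(\alpha\mid\tau(c)\big).
\]
\end{defi}

There are only finitely many different $q_c$, and all are bounded below by $\eta$.

\begin{exa}
Take $\A=\{+1,-1\}$, $\Phi_{\{x,y\}}(\omega)=-\beta\omega(x)\omega(y)$ for adjacent $x$ and $y$, and $N=\{\pm1,\pm i\}$. This gives the chain~\eqref{eq:rule}. For the word $c=({+}{+}{+}{-}{+}{+}{-})$, the sites $z_1,\dots,z_7$ are
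\[
-1,\quad -1+i,\quad i,\quad 0,\quad 1,\quad 1-i,\quad -i .
\]
So $c$ is a context, with $s=c_1+c_3+c_5+c_7=2$. The word ${+}{+}{+}\cdots$ circles around one square and is an infinite context.
\end{exa}

\subsection{Stationary measures and Gibbs measures}

\begin{theo}\label{th:main}
Let $\Phi$ be a finite range $G$-invariant interaction. Under every proper stationary measure $\pi$ of its VLMC, almost every word is covering. The map
\[
\pi\longmapsto\nu=\pi\circ\tau^{-1}
\]
is an affine bijection from the set of proper stationary measures onto $\mathscr G(\Phi)$. If the sites $z_1(w),\dots,z_{|w|}(w)$ are distinct, then
\begin{equation}\label{eq:saw}
\pi[w]=\nu\big(\xi(z_k(w))=w_k\text{ for }1\le k\le|w|\big).
\end{equation}
\end{theo}

In particular, a proper stationary measure always exists, and it is unique if and only if $\mathscr G(\Phi)$ is a singleton.

The existence part rests on a property of the walker in a fixed frame. Its state is a pair $(g,\omega)\in G\times\Omega$: it stands at $g(0)$, it comes from $g(-1)$, and the plane carries the letters $\omega$. In one step it draws $\alpha$ with law $\gamma(\cdot\mid\omega\circ g)$, writes $\alpha$ at $g(0)$, and replaces $g$ by $g\rho_\alpha$. We call this Markov chain the \emph{walker chain}.

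\begin{pro}[recurrence]\label{pro:rec}
Start the walker chain from $(\mathrm{id},\omega)$, where $\omega$ has law $\nu\in\mathscr G(\Phi)$. Almost surely, the walker visits every site infinitely often.
\end{pro}

The next statement deals with convergence to equilibrium.

\begin{pro}[convergence]\label{pro:mix}
Assume that $\nu\in\mathscr G(\Phi)$ is extremal among all Gibbs measures of $\Phi$, and let $\pi$ be the corresponding stationary measure. If the law of $U_0$ is absolutely continuous with respect to $\pi$, then $\Pb(U_n\in w\R)\to\pi[w]$ for every finite word $w$. In particular, $\pi$ is mixing.
\end{pro}

These three results are proved in Section~\ref{sec:proofsMain}.

\subsection{Exact phase diagrams}

We use the following classical facts on the planar Ising model at $\beta\ge0$. Its Gibbs measures are the convex combinations of two extremal ones, $\mu^+$ and $\mu^-$, which are invariant under all isometries of the lattice \citep{Aizenman,Higuchi}. They coincide if and only if $\beta\le\beta_c$. For $\beta>\beta_c$ their mean spins are $\pm m(\beta)$, where $m(\beta)=(1-\sinh(2\beta)^{-4})^{1/8}$ \citep{Onsager,Yang,BGJS}.

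\begin{cor}[two letters]\label{cor:ising}
The theorem stated in the introduction holds. For $\beta<-\beta_c$, there is moreover an initial law, absolutely continuous with respect to the proper stationary measure, under which the first letter of $U_n$ has mean $(-1)^nm(-\beta)$.
\end{cor}

The proof is at the end of Section~\ref{sec:proofsMain}.

\begin{rem}[four letters]\label{rem:four}
Take $\A=\{+1,-1\}^2$. Let the first coordinate carry the Ising interaction, and let $\epsilon$ be the second coordinate. Then the turns are fair coin tosses, and the Gibbs measures are those of the Ising model times a uniform product measure. On infinite contexts, choose any $q_c$ whose second marginal is uniform; for instance, let unvisited sites contribute $0$ to $s$.

The turns have the same law under all stationary measures, and properness depends only on this law. Since one stationary measure is proper, all are. So this chain has a unique stationary measure for $\beta\le\beta_c$ and exactly two ergodic ones for $\beta>\beta_c$, with no properness assumption.
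\end{rem}

\begin{exa}[Potts chains]
Let $\#\A=d$, and let $q_c(\alpha)$ be proportional to $e^{\beta n_\alpha}$, where $\beta\ge0$ and $n_\alpha$ is the number of neighbouring sites whose latest letter is $\alpha$. This is the VLMC of the $d$-state Potts model. Put $\beta_d=\log(1+\sqrt d)$. That model has a unique Gibbs measure for $\beta<\beta_d$ \citep{BDC}. For $\beta>\beta_d$, its Gibbs measures are the mixtures of $d$ distinct monochromatic phases, which are $G$-invariant \citep{CDIV}. At $\beta_d$, the Gibbs measure is unique if $d\le4$ \citep{DST}, whereas the monochromatic phases remain distinct if $d>4$ \citep{DGHMT}.

By Theorem~\ref{th:main} and Proposition~\ref{pro:mix}, the chain has one proper stationary measure below $\beta_d$, and exactly $d$ ergodic ones above. At $\beta_d$, uniqueness holds if and only if the alphabet has at most four letters.
\end{exa}

\section{The reversible case}\label{sec:rev}

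We now return to arbitrary trees with countably many infinite branches, the class considered by \citet{CCNPP}. Write $\widetilde w$ for the word $w$ read backwards. The \emph{time reversal} of a shift-invariant measure $\pi$ is defined by $\widetilde\pi[w]=\pi[\widetilde w]$, and $\pi$ is \emph{reversible} if $\widetilde\pi=\pi$.

\begin{theo}\label{th:rev}
Let $(\T,q)$ be uniformly non-null, with at most countably many infinite contexts, and let $\pi$ be a stationary measure. Assume that $\widetilde\pi$ is stationary for some $(\T',q')$ that also has at most countably many infinite contexts. Then $\pi$ is the only stationary measure of $(\T,q)$. This applies in particular when $\pi$ is reversible.
\end{theo}

The proof is in Section~\ref{sec:proofsRev}. The next example shows that reversibility puts no restriction on the tail of the context length.

\begin{exa}
Let $\A=\{-1,0,1\}$ and choose any integers $\ell_n\ge2n+2$, $n\ge0$. Call \emph{bridge} a word $0^nv0^n$ of length $\ell_n$ in which $v$ begins and ends with a non-zero letter. Let $J$ be any function from finite words to $[-\frac12,\frac12]$ that vanishes outside bridges and satisfies $J(\widetilde w)=J(w)$. Set
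\[
\pi[w]=3^{-|w|}\prod_{j<k}\big(1+w_jw_k\,J(w_{j+1}\cdots w_{k-1})\big).
\]
A word has at most one bridge as a prefix and at most one as a suffix. Summing over the first or the last letter therefore gives the same formula for the shorter word, and $\pi$ is a reversible shift-invariant measure.

It is stationary for a VLMC whose finite contexts are the words of length $\ell_n+1$ beginning with exactly $n$ zeros. The transition probabilities are at least $1/6$, and the only infinite context is $000\cdots$. By Theorem~\ref{th:rev}, this VLMC has no other stationary measure, however fast $\ell_n$ grows.
\end{exa}

\section{Proofs}\label{sec:proofs}

\subsection{Proofs of Section~\ref{sec:def} (the correspondence)}\label{sec:proofsMain}

We first introduce two transformations of $G\times\Omega$. Fix a cyclic order on $\A$. The map $F$ replaces the letter of $\omega$ at $g(0)$ by the next one in this order, and does not change $g$. The map $M$ moves the walker according to the letter under its feet:
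\[
M(g,\omega)=\big(g\rho_{\omega(g(0))},\,\omega\big),\qquad
M^{-1}(g,\omega)=\big(g\rho_{\omega(g(-1))}^{-1},\,\omega\big).
\]
The formula for the inverse follows from $\rho_\alpha(-1)=0$.

The configuration seen from the walker is $\xi=\omega\circ g$. Through this projection, $F$ and $M$ induce bijections of $\Omega$, denoted by the same letters: $F$ changes $\xi(0)$, and $M\xi=\xi\circ\rho_{\xi(0)}$. The walker chain induces the Markov chain on $\Omega$ with transition operator
\[
Pf=K(f\circ M),\qquad\text{where}\quad Kf(\xi)=\sum_\alpha\gamma(\alpha\mid\xi)f(\xi^\alpha).
\]
If $u$ is covering, then so is $\alpha u$, and the definition of the trace gives
\begin{equation}\label{eq:intertwine}
\tau(\alpha u)=M\big(\tau(u)^\alpha\big).
\end{equation}

A \emph{manoeuvre} is a finite composition of the maps $F$, $M$ and $M^{-1}$. Its \emph{degree} is the number of factors $M$ minus the number of factors $M^{-1}$. The following lemma says that manoeuvres can move the walker in either direction without altering the configuration.

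\begin{lem}[the square manoeuvre]\label{lem:square}
Let $r\in\{r_1,r_{-1}\}$. For every $(g,\omega)$, there is a manoeuvre of degree $1$ that sends $(g,\omega)$ to $(gr,\omega)$. It depends only on $r$ and on the four letters $\omega(gr^j(0))$, $0\le j\le3$.
\end{lem}

\begin{proof}
Choose a letter $b$ with $\rho_b=r$. Put $g_j=gr^j$ and $v_j=g_j(0)$. The sites $v_0,\dots,v_3$ are the four corners of a unit square, and $g_4=g_0$.

For $j=0,1,2,3$ in turn, set the letter at $v_j$ to $b$ by a power of $F$, then apply $M$, which leads from $g_j$ to $g_{j+1}$. The walker is now back at $v_0$. Restore the original letter there.

For $j=3,2,1$ in turn, apply $M^{-1}$, then restore the original letter at $v_j$. This application of $M^{-1}$ leads from $g_{j+1}$ to $g_j$, because the letter at $g_{j+1}(-1)=v_j$ is still $b$. The final state is $(g_1,\omega)$, and the degree is $4-3=1$.
\end{proof}

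\begin{lem}\label{lem:gibbs}
A probability measure $\nu$ on $\Omega$ belongs to $\mathscr G(\Phi)$ if and only if it is invariant under both $K$ and $M$. In particular, every $\nu\in\mathscr G(\Phi)$ is invariant under $P$.
\end{lem}

\begin{proof}
Invariance under $K$ means that the law of $\xi(0)$ given the other letters is $\gamma(\cdot\mid\xi)$. It implies that, for all Borel sets $B$,
\begin{equation}\label{eq:RN}
\nu(FB)=\int_Be^{-\Delta(\xi,F\xi)}\,d\nu(\xi).
\end{equation}

Let $\nu\in\mathscr G(\Phi)$. It is invariant under $K$. The map $M$ sends $\{\xi(0)=\alpha\}$ onto $\{\xi(-1)=\alpha\}$, and it acts on that set as an element of $G$. Hence it preserves $\nu$.

Conversely, let $\nu$ be invariant under $K$ and $M$. It remains to prove that $\nu$ is $G$-invariant. Fix $r\in\{r_1,r_{-1}\}$ and a Borel set $B$ on which the four letters $\xi(r^j(0))$ are constant. By Lemma~\ref{lem:square}, a single manoeuvre $W$ sends $(\mathrm{id},\xi)$ to $(r,\xi)$ for all $\xi\in B$. Apply~\eqref{eq:RN} to each factor $F$ of $W$, and the invariance of $\nu$ to each factor $M^{\pm1}$. This gives $\nu(WB)=\int_Be^{-S}d\nu$, where $S$ is the sum of the energy differences along the manoeuvre.

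Since $\Phi$ is $G$-invariant, these differences can be computed in the fixed frame. There they telescope to $\Delta(\xi,\xi)=0$. Thus $\nu(\{\xi\circ r:\xi\in B\})=\nu(B)$. Summing over the values of the four letters shows that $\nu$ is invariant under both generators of $G$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:rec} (recurrence)]
Let $\widehat P$ be the transition kernel of the walker chain. Let $\lambda$ be the product of the counting measure on $G$ and of $\nu$. Resampling the letter at $g(0)$ preserves $\lambda$, because $\nu$ is a Gibbs measure. The map $M$ preserves $\lambda$, because it permutes $G$ for each fixed $\omega$. So $\lambda$ is invariant under $\widehat P$. By~\eqref{eq:RN}, composition with $F$ is a bounded operator on $L^2(\lambda)$. Norms and scalar products below are those of $L^2(\lambda)$, and $C$ denotes constants that do not depend on $R$.

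\medskip
1) \emph{The escape probability.} For $R\ge2$, put
\[
A=\{\mathrm{id}\}\times\Omega,\qquad B=\{g:|g(0)|\ge R\}\times\Omega .
\]
Let $\psi(x)$ be the probability that the chain started at $x$ hits $A$ before $B$, time $0$ included. Then $\psi=1$ on $A$, $\psi=0$ on $B$, and $\widehat P\psi=\psi$ elsewhere. The complement of $B$ has finite measure. Set
\[
e_R=\int_A(1-\widehat P\psi)\,d\lambda .
\]
The probability that our chain never returns to $A$ is at most $e_R$. For every bounded $f$ equal to $1$ on $A$ and to $0$ on $B$,
\begin{equation}\label{eq:test}
\langle f,\psi-\widehat P\psi\rangle=e_R .
\end{equation}
Taking $f=\psi$ and using the invariance of $\lambda$, we get
\[
e_R=\frac12\iint\big(\psi(x)-\psi(y)\big)^2\,\widehat P(x,dy)\,\lambda(dx).
\]

From a state $x$, the chain jumps to $Mx$ with probability at least $\eta$. From $Fx$, it jumps to the same state $Mx$ with probability at least $\eta$. Hence both $\|\psi\circ M-\psi\|^2$ and $\|\psi\circ F-\psi\|^2$ are at most $Ce_R$. By telescoping, the same kind of bound holds for $\|\psi\circ W-\psi\|^2$, for any fixed manoeuvre $W$. Lemma~\ref{lem:square} uses only finitely many manoeuvres, so
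\begin{equation}\label{eq:gradient}
\sum_{g\in G}\int\big(\psi(gr_1,\omega)-\psi(g,\omega)\big)^2\,d\nu(\omega)\le Ce_R .
\end{equation}

\medskip
2) \emph{A test function.} Let
\[
\varphi(z)=\max\Big(0,\,1-\frac{\log(1+|z|)}{\log R}\Big),\qquad
\delta(g)=\varphi(g(0))-\varphi(g(-1)).
\]
An element $g$ is determined by the directed edge $(g(-1),g(0))$. Therefore $\sum_g\delta(g)^2\le C/\log R$.

Apply~\eqref{eq:test} to $f(g,\omega)=\varphi(g(0))$. In any transition from a state $x$ to a state $y=(g,\omega)$, the walker leaves the site $g(-1)$, so that $f(y)-f(x)=\delta(g)$. By invariance of $\lambda$,
\[
e_R=\iint\big(f(y)-f(x)\big)\psi(y)\,\widehat P(x,dy)\,\lambda(dx)
=\sum_{g\in G}\delta(g)\int\psi(g,\omega)\,d\nu(\omega).
\]
Split $G$ into cosets $\{g,gr_1,gr_1^2,gr_1^3\}$. Each coset is a circuit around a square, so $\delta$ sums to zero on it. We may thus subtract from $\psi(\cdot,\omega)$, on each coset, its value at one element of that coset. The Cauchy--Schwarz inequality and~\eqref{eq:gradient} now yield
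\[
e_R\le C\Big(\sum_g\delta(g)^2\Big)^{1/2}e_R^{1/2},\qquad\text{hence}\qquad e_R\le\frac C{\log R}.
\]

\medskip
3) \emph{Conclusion.} Letting $R\to\infty$, the walker almost surely returns to the frame $\mathrm{id}$. This event depends only on the sequence of letters produced, which is stationary by Lemma~\ref{lem:gibbs}. So almost surely every frame occupied at some time is occupied again later, and the frame $\mathrm{id}$ is occupied infinitely often.

For each site $z$, there is a finite sequence of letters, of length $\ell$ say, that leads from the frame $\mathrm{id}$ to $z$. After each return to $\mathrm{id}$, it is produced with conditional probability at least $\eta^\ell$. The conditional Borel--Cantelli lemma ends the proof.
\end{proof}

The next lemma rules out non-equilibrium stationary states. We denote by $R_n$ the number of distinct sites occupied by the walker at times $0,\dots,n-1$.

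\begin{lem}[entropy balance]\label{lem:entropy}
Let $\nu$ be a probability measure on $\Omega$ that is invariant under $P$. Start the walker chain from $(\mathrm{id},\omega)$ with $\omega$ of law $\nu$. If $\E R_n=o(n)$, then $\nu\in\mathscr G(\Phi)$.
\end{lem}

\begin{proof}
Let $(g_k,\omega_k)$ be the walker chain and $\xi_k=\omega_k\circ g_k$. Then $(\xi_k)$ is a stationary Markov chain. At step $k$, the letter $b_k=\xi_k(0)$ is erased and the letter $a_k=\xi_{k+1}(-1)$ is written. Let $\xi^*_0$ be the restriction of $\xi_0$ to $\Z^2\setminus\{0\}$. With $H$ denoting Shannon entropy, define
\[
h=H(a_0\mid\xi_0)=-\E\log\gamma(a_0\mid\xi_0),\qquad h'=H(b_0\mid\xi_0^*).
\]

\medskip
1) \emph{Energy.} By telescoping,
\[
\sum_{k<n}\log\frac{\gamma(b_k\mid\xi_k)}{\gamma(a_k\mid\xi_k)}=\Delta(\omega_0,\omega_n).
\]
The configurations $\omega_0$ and $\omega_n$ differ at no more than $R_n$ sites, so the right-hand side is $O(R_n)$. Take expectations, divide by $n$ and let $n\to\infty$. We obtain
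\begin{equation}\label{eq:energy}
-\E\log\gamma(b_0\mid\xi_0)=h .
\end{equation}

\medskip
2) \emph{Entropy.} Let $Y=(a_k,b_k)_{0\le k<n}$. Given $\xi_0$, the letters $a_0,\dots,a_{k-1}$ determine $\xi_k$, hence $b_k$. So $H(Y\mid\xi_0)=nh$.

In the other direction, since $M$ is a bijection, knowing $\xi_1$ is the same as knowing $(a_0,\xi_0^*)$. Given $\xi_0^*$, the letters $a_0$ and $b_0$ are independent. Hence $H(b_0\mid\xi_1)=h'$. Moreover $\xi_{k+1}$ determines $a_k$, and $(\xi_{k+1},b_k)$ determines $\xi_k$. The chain rule and the Markov property give
\[
H(Y\mid\xi_n)=\sum_{k<n}H(b_k\mid\xi_{k+1},\dots,\xi_n)=nh'.
\]

Let $V$ record the set of sites occupied before time $n$, the letters of $\omega_n$ on that set, and the frame $g_n$. Then $\xi_n$ is a function of $(\xi_0,V)$. A connected set of $j$ sites containing $0$ is the range of a path of length $2(j-1)$ starting at $0$, so there are at most $16^j$ such sets. Given $R_n=j$, the variable $V$ therefore takes at most $16^j(\#\A)^j\,4j$ values. Thus $H(V)\le\log n+C\,\E R_n=o(n)$. Consequently,
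\[
nh'=H(Y\mid\xi_n)\ge H(Y\mid\xi_0,V)\ge H(Y\mid\xi_0)-H(V)=nh-o(n),
\]
and $h'\ge h$.

\medskip
3) \emph{Conclusion.} Consider the relative entropy of the law of $b_0$ given $\xi_0^*$ with respect to $\gamma(\cdot\mid\xi_0)$. By~\eqref{eq:energy}, its expectation is $h-h'\le0$. So the two laws coincide almost surely, which means that $\nu$ is invariant under $K$. Since $P$ consists of a $K$-step followed by $M$, the measure $\nu$ is also invariant under $M$. Lemma~\ref{lem:gibbs} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
1) \emph{Image of a proper stationary measure.} Let $\pi$ be proper and stationary. For $\pi$-almost every $u$, all the words $\sigma^ju$, $j\ge0$, have a finite context. Hence the four neighbours of $z_j(u)$ are among the $z_k(u)$, $k>j$. The non-empty set $\{z_k(u):k\ge1\}$ is thus closed under adjacency, and $u$ is covering.

Let $U_0$ have law $\pi$. By~\eqref{eq:intertwine}, $(\tau(U_n))$ is a Markov chain with operator $P$, so $\nu=\pi\circ\tau^{-1}$ is invariant under $P$. The probability that the site occupied at time $k$ was not occupied at times $0,\dots,k-1$ is $\pi(0\notin\{z_1,\dots,z_k\})$. It tends to $0$, because almost every word is covering. Hence $\E R_n=o(n)$, and $\nu\in\mathscr G(\Phi)$ by Lemma~\ref{lem:entropy}.

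\medskip
2) \emph{Injectivity.} For a word $w$ of length $\ell$, let $f_w(\xi)$ be the probability that the chain with operator $P$, started from $\xi$, first produces the letters $w_\ell,\dots,w_1$, in that order. Then
\begin{equation}\label{eq:fw}
\pi[w]=\Pb(U_\ell\in w\R)=\int f_w\,d\nu .
\end{equation}
So $\nu$ determines $\pi$. The map $\pi\mapsto\nu$ is clearly affine.

\medskip
3) \emph{Surjectivity.} Let $\nu\in\mathscr G(\Phi)$. By Lemma~\ref{lem:gibbs}, there is a stationary Markov chain $(\xi_k)_{k\in\Z}$ with operator $P$ and marginal $\nu$. Put $a_k=\xi_{k+1}(-1)$. Define frames for all $k\in\Z$ by $g_0=\mathrm{id}$ and $g_{k+1}=g_k\rho_{a_k}$. Set
\[
x_k=g_k(0),\qquad\omega_k=\xi_k\circ g_k^{-1},\qquad U_k=a_{k-1}a_{k-2}\cdots .
\]
Then $\omega_{k+1}$ is obtained from $\omega_k$ by writing $a_k$ at $x_k$, and $z_k(U_0)=x_{-k}$.

Let $p_k=\Pb(x_0\notin\{x_1,\dots,x_k\})$ and $p'_k=\Pb(x_0\notin\{x_{-1},\dots,x_{-k}\})$. Count the sites $x_0,\dots,x_{n-1}$ by their last visits, and then by their first visits. By stationarity,
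\[
\sum_{k<n}p_k=\E R_n=\sum_{k<n}p'_k\qquad\text{for all }n .
\]
So $p'_k=p_k$, which tends to $0$ by Proposition~\ref{pro:rec}. Thus, almost surely, every visit to a site is preceded by another visit to that site. By Proposition~\ref{pro:rec} again, every site is visited. Hence every site is visited at some negative time.

It follows that $U_0$ is covering and that $\tau(U_0)=\omega_0=\xi_0$. The law of $a_0$ given $(\xi_k)_{k\le0}$ is therefore $\gamma(\cdot\mid\xi_0)=q_{\cont(U_0)}$. So the law of $U_0$ is a proper stationary measure, and its image is $\nu$.

\medskip
4) \emph{Formula~\eqref{eq:saw}.} Let $u$ be covering, and suppose that $u$ agrees with $w$ on the first $k-1$ letters, where $k\le|w|$. Then $z_j(u)=z_j(w)$ for $j\le k$. These sites, for $1\le j\le k$, are distinct, so $\tau(u)(z_k(w))=u_k$. By induction on $k$, the word $u$ begins with $w$ if and only if $\tau(u)(z_k(w))=w_k$ for all $k\le|w|$.
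\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:mix} (convergence)]
Let $f$ be bounded and measurable on $\Omega$, and put $f_n=P^nf$. On $L^2(\nu)$, the operator $K$ is an orthogonal projection and composition with $M$ is unitary. Since $f_{n+1}=K(f_n\circ M)$,
\[
f_{n+1}\circ F=f_{n+1},\qquad
\|f_n\circ M-f_{n+1}\|^2=\|f_n\|^2-\|f_{n+1}\|^2\longrightarrow0 .
\]
By induction on the number of factors, $\|f_n\circ W-f_{n+d}\|\to0$ for every manoeuvre $W$ of degree $d$.

Let $F_z$ be the map that replaces the letter at the site $z$ by the next one. Choose $g\in G$ with $g(0)=z$, and write it as a product of $d$ generators. By Lemma~\ref{lem:square}, we can go from the frame $\mathrm{id}$ to the frame $g$ with a manoeuvre of degree $d$, apply $F$, and come back with a manoeuvre of degree $-d$. Hence $\Omega$ splits into finitely many sets, on each of which $F_z$ agrees with a manoeuvre of degree $0$. It follows that $\|f_n\circ F_z-f_n\|\to0$.

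Every weak limit point of $(f_n)$ is therefore invariant under all the $F_z$, so it is tail-measurable up to a null set. An extremal Gibbs measure has a trivial tail \citep[Theorem~7.7]{Georgii}. Thus $f_n$ converges weakly to the constant $\int f\,d\nu$. As the $f_n$ are uniformly bounded, $\int f_n\,d\nu'\to\int f\,d\nu$ for every probability measure $\nu'\ll\nu$.

Take for $\nu'$ the law of $\tau(U_0)$. For $n\ge|w|$ we have $\Pb(U_n\in w\R)=\int P^{n-|w|}f_w\,d\nu'$, which tends to $\pi[w]$ by~\eqref{eq:fw}. Mixing is the case where the law of $U_0$ is $\pi$ conditioned on a cylinder.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ising}]
For $\beta\ge0$, all Gibbs measures are $G$-invariant. The claims follow from Theorem~\ref{th:main}, Proposition~\ref{pro:mix} and the identity $u_1=\tau(u)(-1)$.

Changing the signs on one of the two chessboard sublattices maps the Gibbs measures at $\beta$ onto those at $-\beta$. For $-\beta_c\le\beta<0$ there is thus a single Gibbs measure, which is necessarily $G$-invariant and extremal.

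Let $\beta<-\beta_c$. There are two extremal Gibbs measures $\mu_0$ and $\mu_1$, and $\xi(-1)$ has mean $(-1)^jm(-\beta)$ under $\mu_j$. Both generators of $G$ exchange the sublattices, so they exchange $\mu_0$ and $\mu_1$. Hence $\mathscr G(\Phi)=\{\frac12(\mu_0+\mu_1)\}$, and there is a unique proper stationary measure $\pi$.

Each $\mu_j$ is invariant under $K$, and the description of $M$ in the proof of Lemma~\ref{lem:gibbs} shows that $M$ exchanges them. They are mutually singular, so we can condition $\pi$ on an event of probability $\frac12$ in such a way that $\tau(U_0)$ has law $\mu_0$. Then the law of $\tau(U_n)$ alternates between $\mu_0$ and $\mu_1$. This gives the announced oscillation, which rules out mixing.
\end{proof}

\subsection{Proof of Section~\ref{sec:rev} (reversible case)}\label{sec:proofsRev}

\begin{proof}[Proof of Theorem~\ref{th:rev}]
Let $\pi'$ be any stationary measure of $(\T,q)$, and let $\eta>0$ be a lower bound for the transition probabilities. All the ratios $\pi[\alpha w]/\pi[w]$ and $\pi'[\alpha w]/\pi'[w]$ lie in $[\eta,1-\eta]$. So both measures charge every cylinder and have no atoms. Put
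\[
L(w)=\log\frac{\pi'[w]}{\pi[w]} .
\]
We always have $|L(\alpha w)-L(w)|\le\log(1/\eta)$, and~\eqref{eq:cascade} gives
\begin{equation}\label{eq:left}
L(\alpha w)=L(w)\qquad\text{if $w$ is non-internal in $\T$.}
\end{equation}

\medskip
1) \emph{The two measures have the same backward transitions.} We claim that, for every letter $b$,
\begin{equation}\label{eq:right}
L(vb)=L(v)\qquad\text{if $\widetilde v$ is non-internal in $\T'$.}
\end{equation}
Let $D_n=\sum_{|w|=n}\pi'[w]L(w)$. Adding a letter on the left and using~\eqref{eq:left},
\[
D_{n+1}-D_n\le\log(1/\eta)\sum_{\substack{|w|=n\\ w\text{ internal in }\T}}\pi'[w].
\]
The last sum tends to $\pi'(\Ci)=0$. Adding a letter on the right instead,
\[
D_{n+1}-D_n=\sum_{|w|=n}\ \sum_{b}\pi'[wb]\log\frac{\pi'[wb]/\pi'[w]}{\pi[wb]/\pi[w]},
\]
and each inner sum is non-negative.

Fix $v$ as in~\eqref{eq:right}, and let $p$ be the distribution that $q'$ attaches to the context of $\widetilde v$. By~\eqref{eq:cascade} applied to $\widetilde\pi$, we have $\pi[wb]/\pi[w]=p(b)$ for every $w$ that ends with $v$. Keep only these words. The log-sum inequality and the shift-invariance of $\pi'$ give, for $n\ge|v|$,
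\[
D_{n+1}-D_n\ge\sum_b\pi'[vb]\log\frac{\pi'[vb]/\pi'[v]}{p(b)} .
\]
The right-hand side is $\pi'[v]$ times a relative entropy, and does not depend on $n$. It must therefore vanish, which proves~\eqref{eq:right}.

\medskip
2) \emph{A future that avoids both trees.} Name two of the letters $0$ and $1$. The trees $\T$ and $\T'$ have at most countably many infinite branches. So we can choose $\theta\in(0,1)$ such that the letter $1$ has asymptotic frequency $\theta$ in none of these branches. Set
\[
y_k=\lfloor k\theta\rfloor-\lfloor(k-1)\theta\rfloor,\qquad Y_k=y_ky_{k-1}\cdots y_1,
\]
with $Y_0$ the empty word. In any $j$ consecutive terms of $(y_k)$, the number of $1$'s differs from $j\theta$ by less than $1$. If infinitely many $Y_k$ were internal in $\T$, a limit point of these words would be an infinite branch of frequency $\theta$. Hence there is $k_0$ such that $Y_k$ is non-internal for all $k\ge k_0$. By~\eqref{eq:left}, $L(Y_k)$ equals a constant $\kappa$ for $k\ge k_0$.

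\medskip
3) \emph{The likelihood ratio is constant.} Let $u\in\R$ be such that none of the words $Y_ku$, $k<k_0$, is an infinite branch of $\T$. This excludes at most countably many $u$. For all large $n$, the words $Y_ku_1\cdots u_n$ are non-internal in $\T$ for every $k\ge0$. Fix such an $n$. By~\eqref{eq:left},
\[
L(u_1\cdots u_n)=L(Y_ku_1\cdots u_n)\qquad\text{for all }k .
\]
For $0\le j<n$, the infinite word $u_j\cdots u_1y_1y_2\cdots$ has frequency $\theta$, so it is not a branch of $\T'$. For $k$ large enough, the reversals of the $n$ words $Y_ku_1\cdots u_j$, $0\le j<n$, are thus non-internal in $\T'$. By~\eqref{eq:right}, we can erase $u_n,\dots,u_1$ one at a time without changing $L$. Therefore $L(u_1\cdots u_n)=\kappa$.

So, outside a countable set, $\pi'[u_1\cdots u_n]/\pi[u_1\cdots u_n]$ tends to $e^\kappa$. By martingale convergence, the density of $\pi'$ with respect to $\frac12(\pi+\pi')$ is constant. Hence $\pi'=\pi$.
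\end{proof}

\section{Open problems and conjectures}\label{sec:open}

\subsection{Unvisited sites}

The simplest way to extend rule~\eqref{eq:rule} to infinite contexts is to let unvisited neighbours contribute $0$. An improper stationary measure would describe a walk that discovers new sites at a positive rate. Proposition~\ref{pro:rec} does not exclude this, since it starts from a Gibbs configuration.

\begin{conj}
With this convention, every stationary measure of the two-letter chain is proper, for every $\beta$.
\end{conj}

\subsection{Convergence from a fixed past}

Proposition~\ref{pro:mix} requires an absolutely continuous initial law. The usual monotone coupling of Ising dynamics is not available, because two copies of the walker do not follow the same path.

\begin{conj}
For $|\beta|\le\beta_c$, the two-letter chain started from any covering word converges in law to its proper stationary measure.
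\end{conj}

\subsection{Non-uniform transitions}

Uniform non-nullness is used in an essential way only in the first step of the proof of Theorem~\ref{th:rev}. We do not know whether that theorem holds for all non-null VLMC with countably many infinite contexts.

\end{document}
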